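# A short proof of the gradient estimate for pseudo-harmonic maps into regular balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Dong, Ren and Zhang proved a horizontal gradient estimate for pseudo-harmonic maps from complete pseudo-Hermitian manifolds into regular balls, together with a sub-Laplacian comparison theorem. We give short, self-contained proofs of both. The gradient estimate follows from one application of an elementary maximum principle for sections of a vector bundle. The comparison theorem follows from the same Bochner inequalities that the gradient estimate uses.

## 1. Introduction

Let $(M^{2m+1},\theta)$ be a connected pseudo-Hermitian manifold that is complete for its Webster metric. Distances and balls in $M$ refer to this metric. Write $\xi$ for the Reeb field, $R_*$ for the pseudo-Hermitian Ricci tensor and $A$ for the pseudo-Hermitian torsion. For $k,k_1\ge0$ we consider the bounds
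$$R_*\ge -k,\qquad |A|\le k_1,\qquad |\operatorname{div}A|\le k_1. \tag{1}$$

Let $(N,h)$ be a Riemannian manifold with sectional curvature at most $\kappa$, where $\kappa\ge0$. A geodesic ball $B_D(p_0)\subset N$ is *regular* if it lies inside the cut locus of $p_0$ and $\sqrt\kappa\,D<\pi/2$.

**Theorem 1.** *Let $R\ge1$ and assume (1) on $B_{2R}(x_0)$. Let $f:B_{2R}(x_0)\to B_D(p_0)$ be a pseudo-harmonic map into a regular ball. Then on $B_R(x_0)$,*
$$|d_bf|^2+|df(\xi)|\le C(m,\kappa,D)\,\Lambda,\qquad \Lambda:=\frac1R+k+k_1+k_1^{2/3}.$$

**Theorem 2.** *Let $r=d(o,\cdot)$ and $x\notin\{o\}\cup\operatorname{Cut}(o)$. Assume (1) along the minimizing geodesic from $o$ to $x$. Then at $x$,*
$$\Delta_br\le\frac{4m}{r}+\sqrt{4mK},\qquad K:=4+k+(2m+2)k_1+2k_1^2 .$$

The main theorem of Chong, Dong, Ren and Zhang [7, Theorem 1.2] states, under the hypotheses of Theorem 1, that
$$\max_{B_R(x_0)}|d_bf|^2\le C''\Big[C'+\frac{C'}{C'+R^{-1}}+\frac1R\Big].$$
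Here $C''$ depends on $m,k,k_1,\kappa,D$. The constant $C'=C'(m,k,k_1)$ is zero if $k=k_1=0$ and positive otherwise.

Theorem 1 contains this statement. If $k=k_1=0$, then $\Lambda=1/R$. Otherwise $\Lambda\le1+k+k_1+k_1^{2/3}$, so the inequality holds for any positive $C'$ and a suitable $C''$. Theorem 2 contains the comparison theorem [7, Theorem 1.1].

Taking $k=k_1=0$ and $R\to\infty$ gives $df=0$. This is the Liouville theorem [7, Theorem 1.3] for Sasakian manifolds with $R_*\ge0$. The exhaustion argument for existence in [7, Section 5] uses only the statement of the gradient estimate, and we do not revisit it.

### Previous proofs

The Riemannian model for Theorem 1 is due to Choi [6]. Ren, Yang and Chong [14] treated Sasakian domains and nonpositively curved targets, assuming a sub-Laplacian comparison property. To my knowledge, the simplest previous proof of the full theorem is that of [7]. It has two parts.

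* The comparison theorem is proved with Jacobi fields and the index lemma. This requires expressing the Levi-Civita curvature of the Webster metric in Tanaka–Webster terms and computing its horizontal trace.
* The gradient estimate starts from two quoted Bochner formulas and a Kato-type inequality for $\Phi=|d_bf|^2+\mu\chi|df(\xi)|^2$, where $\chi$ is a cutoff. The maximum principle is applied to $\log[\chi\Phi/(b-\psi\circ f)^\nu]$, where $\psi$ is convex. Six parameters $\nu,b,\epsilon,\epsilon_1,\epsilon_2,\mu$ are fitted to one another.

Luo's extension to totally geodesic foliations [13, Theorem 1.2] follows the same scheme for the gradient estimate. Comparison theorems for foliations are proved by index forms in [1, 2]. The authors of [2] also derive them from a curvature-dimension inequality, in a setting that corresponds here to $A=0$. Baudoin and Yang [3] develop a scalar Bochner calculus for general foliations, including contact manifolds. See also [15] for comparison and gradient estimates on contact Riemannian manifolds.

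### What is new

The contribution is the proof.

1. The convexity of the target is used once, in a maximum principle for an arbitrary section $s$ (Lemma 4). Its conclusion retains a fixed fraction of the whole of $|\nabla_bs|^2$.
2. We apply this principle to $s=(\eta\,d_bf,\ \eta^2df(\xi))$, where $\eta$ is a slowly varying cutoff. If $|s|$ were large at the maximum point, all error terms would be small compared with the retained terms (Lemma 5). One explicit small number thus replaces the differential inequality for $\Phi$ and the six parameters.
3. The first part of the proof in [7] is replaced by substituting $f=r$ in the Bochner inequalities. Neither Jacobi fields nor the Levi-Civita curvature of $M$ appear.

The explicit dependence on $k$ and $k_1$ in Theorem 1 is a by-product.

Several ideas are borrowed. Dividing by a concave function of the map goes back to Jäger–Kaul [11] and Choi [6]. An extra cutoff factor on the Reeb derivative is used in [7], where a bound on that derivative is implicit. Deriving comparison from Bochner's formula is classical, and is done for sub-Laplacians in [2]. The cut locus is handled by Calabi's device [4]. The Bochner formulas are known [5, 10, 14], but we derive them in full.

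We take as given only the basic properties of the Tanaka–Webster connection, the Ricci and Bianchi identities, standard facts on the cut locus, and the Hessian comparison theorem in $N$.

## 2. The Bochner inequalities

We use the conventions of [7, 8]. Let $H=\ker\theta$, with complex structure $J$ and a local orthonormal frame $e_1,\dots,e_{2m}$. The index $i$ is summed when repeated, and tensor norms are Hilbert–Schmidt norms.

The Tanaka–Webster connection $\nabla$ makes $H$, $J$, $\xi$ and the Webster metric parallel. Its torsion is
$$T(X,Y)=2\langle JX,Y\rangle\xi,\qquad T(\xi,X)=AX\qquad(X,Y\in H),$$
where $A:H\to H$ is symmetric and trace-free, and $AJ=-JA$. If $R^\nabla$ is its curvature, then
$$R_*X=\tfrac12R^\nabla(e_i,Je_i)JX,\qquad \operatorname{div}A=(\nabla_{e_i}A)e_i .$$

For a section $s$ of a bundle with a metric connection, $\nabla_bs$ is the restriction of $\nabla s$ to $H$, and $\Delta_bs=\nabla^2_{e_i,e_i}s$. Thus
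$$\tfrac12\Delta_b|s|^2=|\nabla_bs|^2+\langle\Delta_bs,s\rangle .$$

For a smooth map $f$ into $N$, put
$$d_bf=df|_H,\quad f_0=df(\xi),\quad f_i=df(e_i),\quad \beta(X,Y)=(\nabla_Xdf)Y,\quad \tau=\beta(e_i,e_i).$$
The map is *pseudo-harmonic* if $\tau=0$. Throughout we write
$$u=|d_bf|,\qquad v=|f_0|,\qquad S=|\nabla_bd_bf|,\qquad Z=|\nabla_bf_0| .$$

Since the connection of $N$ is torsion-free,
$$\beta(X,Y)-\beta(Y,X)=-df(T(X,Y)). \tag{2}$$
In particular $2f_0=\beta(Je_1,e_1)-\beta(e_1,Je_1)$, so
$$v\le S. \tag{3}$$

**Lemma 3.** *Wherever (1) holds, every smooth map $f$ satisfies*
$$\langle\Delta_bd_bf,d_bf\rangle+\kappa u^4\ \ge\ \langle\nabla_b\tau,d_bf\rangle-4uZ-(k+2mk_1)u^2, \tag{4}$$
$$\langle\Delta_bf_0,f_0\rangle+\kappa u^2v^2\ \ge\ \langle\nabla_\xi\tau,f_0\rangle-2k_1v(S+u). \tag{5}$$

*Proof.* Put $\operatorname{Ric}X=R^\nabla(X,e_i)e_i\in H$. The first Bianchi identity [12, Chapter III] reads
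$$\mathfrak S\,R^\nabla(X,Y)W=\mathfrak S\,\big[T(T(X,Y),W)+(\nabla_XT)(Y,W)\big],$$
where $\mathfrak S$ is the cyclic sum. Let $X\in H$. For the triple $(e_i,Je_i,X)$ the identity gives
$$-2JR_*X+2J\operatorname{Ric}X=4(m-1)AX .$$
For the triple $(\xi,X,e_i)$, paired with $e_i$, it gives
$$\langle\operatorname{Ric}\xi,X\rangle=\langle(\nabla_{e_i}A)X-(\nabla_XA)e_i,\,e_i\rangle .$$
Hence
$$\operatorname{Ric}X=R_*X+2(m-1)AJX,\qquad \operatorname{Ric}\xi=\operatorname{div}A. \tag{6}$$

Now let $X\in TM$. Differentiate (2) and use the Ricci identity $\nabla^2_{e_i,X}-\nabla^2_{X,e_i}=\mathcal R(e_i,X)-\nabla_{T(e_i,X)}$, where $\mathcal R$ is the curvature of $T^*M\otimes f^*TN$. This gives
$$(\Delta_bdf)X=\nabla_X\tau+R^N(f_i,df(X))f_i+E(X), \tag{7}$$
where
$$E(X)=df\big(\operatorname{Ric}X-(\nabla_{e_i}T)(e_i,X)\big)-\beta(e_i,T(e_i,X))-\beta(T(e_i,X),e_i).$$

For $X\in H$ we have $T(e_i,X)=-2\langle e_i,JX\rangle\xi$ and $(\nabla_{e_i}T)(e_i,X)=0$. Also $T(e_i,\xi)=-Ae_i$. By (2) and (6), therefore,
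$$E(X)=4\nabla_{JX}f_0+df\big(R_*X+2(m-2)AJX\big)\qquad(X\in H),$$
$$E(\xi)=2\beta(e_i,Ae_i)+2\,df(\operatorname{div}A).$$

Pair (7) with $df(X)$. The term containing $R^N$ is at least $-\kappa u^2|df(X)|^2$. Summing over $X=e_1,\dots,e_{2m}$ and using $|m-2|\le m$ gives (4). Taking $X=\xi$ gives (5). ∎

## 3. Proof of Theorem 2

Let $\gamma:[0,\ell]\to M$ be the unit-speed minimizing geodesic from $o$ to $x$. The function $r$ is smooth near $\gamma((0,\ell])$, and its gradient along $\gamma$ is $\gamma'$. Put $y(t)=\Delta_br(\gamma(t))$.

Apply Lemma 3 to $f=r$, with $N=\mathbb R$ and $\kappa=0$. Here $u^2+v^2=1$ and $y^2\le2mS^2$. The two terms containing $\tau$ add up to $\langle d\Delta_br,dr\rangle=y'$. Hence
$$\begin{aligned}0=\tfrac12\Delta_b(u^2+v^2)&\ge y'+(S^2-2k_1S)+(Z^2-4Z)-k-(2m+2)k_1\\&\ge y'+\tfrac12S^2-K\ \ge\ y'+\frac{y^2}{4m}-K .\end{aligned}$$

So $z=y-\sqrt{4mK}$ satisfies $z'\le-z^2/(4m)$ wherever $z>0$. If $z(\ell)\le0$, there is nothing to prove. Otherwise $z>0$ on all of $(0,\ell]$, because $z$ decreases wherever it is positive. Then $(1/z)'\ge1/(4m)$ on this interval, and so $z(\ell)\le4m/\ell$. ∎

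## 4. Proof of Theorem 1

If $\kappa=0$, replace it by $D^{-2}$, which keeps the ball regular. After rescaling $h$, we may then assume that $\kappa=1$ and $D<\pi/2$. Put
$$\rho=d_N(p_0,\cdot),\qquad \delta=\tfrac12\cos D,\qquad w=\cos(\rho\circ f)-\delta,\qquad \varepsilon=\frac{\delta^3}{500\,m}.$$

On the regular ball, $\cos\rho$ is smooth, and the Hessian comparison theorem [9] gives $\operatorname{Hess}\cos\rho\le-(\cos\rho)\,h$. Since $\tau=0$, the chain rule gives $-\Delta_bw\ge(w+\delta)u^2$. Thus
$$\delta\le w\le1,\qquad |\nabla_bw|\le u,\qquad -\Delta_bw\ge(1+\delta)u^2w. \tag{8}$$

### A maximum principle for sections

**Lemma 4.** *Let $s$ be a smooth section of a bundle with a metric connection. At a positive local maximum of $|s|/w$,*
$$\langle\Delta_bs,s\rangle+u^2|s|^2\le-\frac{\delta^3}{2}\big(|\nabla_bs|^2+u^2|s|^2\big).$$

*Proof.* Let $q>0$ be the value of $|s|/w$ at the point. Then $|s|^2-q^2w^2$ has a local maximum there.

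The first derivative test gives $\langle\nabla_bs,s\rangle=q^2w\nabla_bw$, so $|\nabla_bs|\ge q|\nabla_bw|$. The second derivative test and (8) give
$$-\langle\Delta_bs,s\rangle-u^2|s|^2\ge\big(|\nabla_bs|^2-q^2|\nabla_bw|^2\big)+\delta u^2|s|^2 .$$
The bracket is nonnegative, so the inequality remains true when the bracket is multiplied by $\delta^3/2$. By (8), $q^2|\nabla_bw|^2\le\delta^{-2}u^2|s|^2$. The right side is therefore at least $\frac{\delta^3}{2}|\nabla_bs|^2+\frac\delta2u^2|s|^2$. ∎

### The bound at a maximum point

For a function $\eta\ge0$, define a section of $(H^*\otimes f^*TN)\oplus f^*TN$ by
$$s=(s_1,s_2)=(\eta\,d_bf,\ \eta^2f_0),\qquad |s|^2=\eta^2u^2+\eta^4v^2 .$$

**Lemma 5.** *Let $\eta$ be smooth and positive near $x\in B_{2R}(x_0)$, and suppose that at $x$*
$$|\nabla_b\eta|\le\varepsilon,\qquad -\eta\Delta_b\eta\le\varepsilon,\qquad (k+k_1)\eta^2\le\varepsilon,\qquad k_1\eta^3\le\varepsilon. \tag{9}$$
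*If $|s|/w$ has a local maximum at $x$, then $|s(x)|<1/\varepsilon$.*

*Proof.* Suppose that $|s(x)|\ge1/\varepsilon$. Evaluate everything at $x$, and set
$$Q=\eta^2S+\eta^3Z+\eta u|s| .$$
By this assumption and (3),
$$\eta u\le\varepsilon Q,\qquad 0<|s|\le\eta u+\eta^2v\le Q. \tag{10}$$
We estimate $I=\eta^2\big(\langle\Delta_bs,s\rangle+u^2|s|^2\big)$ from both sides. Write $s_j=\eta^j\sigma_j$, where $\sigma_1=d_bf$ and $\sigma_2=f_0$.

*Upper bound.* The product rule gives $\eta^{j+1}|\nabla_b\sigma_j|\le\eta|\nabla_bs_j|+j\varepsilon Q$. Hence
$$\eta\big(|\nabla_bs_1|+|\nabla_bs_2|+u|s|\big)\ge(1-3\varepsilon)Q\ge Q/2 .$$
By Cauchy–Schwarz, $\eta^2(|\nabla_bs|^2+u^2|s|^2)\ge Q^2/12$. Lemma 4 now gives
$$I\le-\frac{\delta^3}{24}Q^2 .$$

*Lower bound.* We have
$$\Delta_bs_j=\eta^j\Delta_b\sigma_j+2j\eta^{j-1}\nabla_{\nabla_b\eta}\sigma_j+\Delta_b(\eta^j)\,\sigma_j,\qquad \Delta_b(\eta^j)\ge-j\varepsilon\eta^{j-2}.$$
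Pair this with $\eta^2s_j$. Both $\eta^{j+1}|\nabla_b\sigma_j|$ and $|s_j|$ are at most $Q$, so the last two terms contribute at least $-3j\varepsilon Q^2$. Sum over $j=1,2$ and insert (4) and (5), with $\tau=0$ and $\kappa=1$:
$$\begin{aligned}I\ge{}&-9\varepsilon Q^2-4(\eta u)(\eta^3Z)-(k+2mk_1)\eta^2\,(\eta u)^2\\&-2(\eta^2v)\big[(k_1\eta^2)(\eta^2S)+(k_1\eta^3)(\eta u)\big].\end{aligned}$$
By (9) and (10),
$$I\ge-(9+4+2m+4)\,\varepsilon Q^2\ge-\frac{19}{500}\,\delta^3Q^2 .$$

Since $Q>0$ and $19/500<1/24$, the two bounds contradict each other. ∎

### The cutoff

Fix $o\in B_R(x_0)$ and let $r=d(o,\cdot)$. By completeness, $\overline B_R(o)$ is a compact subset of $B_{2R}(x_0)$. On it take
$$\eta=a\Big(1-\frac{r^2}{R^2}\Big),\qquad a=\frac{c_m\,\varepsilon}{\sqrt\Lambda},$$
where $c_m>0$ is a small constant depending only on $m$.

The function $|s|/w$ is continuous and vanishes where $r=R$. If it vanishes identically, then $df=0$ at $o$ and we are done. Otherwise it has a positive maximum at a point $x$ with $r(x)<R$.

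If $x=o$, then $r^2$ is smooth near $x$ and $\Delta_b(r^2)=4m$ at $x$.

If $x\ne o$, let $o'$ be the midpoint of a minimizing geodesic from $o$ to $x$. Following Calabi, replace $r$ by $\frac12d(o,x)+d(o',\cdot)$. This function is smooth near $x$, because $x\notin\operatorname{Cut}(o')$. It is at least $d(o,\cdot)$, with equality at $x$. Near $x$, the replacement can therefore only decrease $\eta$ and $|s|$, and it does not change their values at $x$. So $x$ remains a local maximum of $|s|/w$. Theorem 2, with base point $o'$, gives $\Delta_br\le8m/r+\sqrt{4mK}$ at $x$.

In both cases, since $R\ge1$, we have at $x$
$$0<\eta\le a,\qquad |\nabla_b\eta|\le\frac{2a}{R}\le2a\sqrt\Lambda,$$
$$-\Delta_b\eta\le\frac{a}{R^2}\Big(2+16m+2R\sqrt{4mK}\Big)\le C_m\,a\,\frac{1+k+k_1}{R}\le C_m\,a\Lambda ,$$
where $C_m$ depends only on $m$. Moreover $k+k_1\le\Lambda$ and $k_1\le\Lambda^{3/2}$. Thus (9) holds if we take $c_m=\min\{1/2,\,C_m^{-1/2}\}$.

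Lemma 5 and (8) now give
$$\sqrt{a^2u(o)^2+a^4v(o)^2}=|s(o)|\le\frac{|s(o)|}{w(o)}\le\frac{|s(x)|}{w(x)}\le\frac1{\varepsilon\delta}.$$
Therefore
$$u(o)^2+v(o)\le\frac{2}{\varepsilon^2\delta^2a^2}=\frac{2}{c_m^2\,\varepsilon^4\delta^2}\,\Lambda .$$
Since $o\in B_R(x_0)$ was arbitrary, undoing the rescaling of $h$ proves Theorem 1. ∎
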